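\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{mtheorem}[theorem]{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Bext}{Bext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dom}{dom}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\PP{\mathbb{P}}
\def\RR{\mathbb{S}}
\def\cH{\mathcal{H}}
\def\cA{\mathcal{A}}
\def\rest{{\restriction}}

\begin{document}

\title[$\Bext^n$ and $B_2$-groups]{It is consistent with ZFC that the functors $\Bext^n$ do not characterize $B_2$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every $B_2$-group $G$ satisfies $\Bext^n(G,T)=0$ for all $n\ge1$ and all torsion groups $T$. Shelah and Str\"ungmann added at least $\aleph_4$ Cohen reals to a model of GCH and obtained a group which satisfies this condition for $n=1$ but is not a $B_2$-group. We determine the behaviour of their group in every degree and over every ground model. The group built from $\lambda>\aleph_0$ Cohen reals satisfies the condition in degree $n$ if and only if $\lambda\ne\aleph_n$. Hence it is consistent with $2^{\aleph_0}=\aleph_{\omega+1}$ that a group of cardinality $\aleph_\omega$ satisfies it in all degrees without being a $B_2$-group. Both cardinals are least possible. We also show that the continuum can be arbitrarily large while all $B_1$-groups of smaller cardinality are $B_2$-groups, and that Martin's axiom with $2^{\aleph_0}>\aleph_2$ yields a $B_1$-group of cardinality $\aleph_2$ which is not a $B_2$-group.
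\end{abstract}

\maketitle

\section{Introduction}

Bican and Salce \cite{BS} extended the notion of a Butler group to infinite rank in two ways. A torsion-free abelian group $G$ is
\begin{enumerate}
\item a {\it $B_1$-group} if $\Bext^1(G,T)=0$ whenever $T$ is a torsion group;
\item a {\it $B_2$-group} if it can be reached from $0$ by a continuous well-ordered chain of pure subgroups in which each successor term is the sum of its predecessor and a finite rank Butler group.
\end{enumerate}
Let us say that {\it $\Bext^n(G,-)$ vanishes} if $\Bext^n(G,T)=0$ for all torsion groups $T$. For a $B_2$-group this happens for every $n\ge 1$ \cite{BS,F}, and much work has gone into converses. Vanishing in degree $1$ suffices if $|G|\le\aleph_1$ \cite{DHR} or if $V=L$ \cite{FM}. Vanishing in degrees $1$ and $2$ suffices under CH \cite{R}. Vanishing in degrees $1,\dots,n+1$ suffices if $|G|\le\aleph_n$ \cite{F}. In the other direction, Shelah and Str\"ungmann \cite{SS} proved:

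\medskip
{\it If $\kappa\ge\aleph_4$ is regular and $\kappa$ Cohen reals are added to a model of GCH, then a certain group $H_\kappa$ defined from these reals is a $B_1$-group but not a $B_2$-group.}
\medskip

This leaves room for a homological description of $B_2$-groups in ZFC which uses two of the functors $\Bext^n$, or all of them. Our Main Theorem \ref{main} rules this out.

\medskip
{\it Add $\kappa>\aleph_0$ Cohen reals to any model of ZFC. Then $H_\kappa$ is not a $B_2$-group, and for $n\ge 1$ the functor $\Bext^n(H_\kappa,-)$ vanishes if and only if $\kappa\ne\aleph_n$.}
\medskip

So GCH and regularity are not needed in \cite{SS}, and $\aleph_4$ can be lowered to $\aleph_2$. More generally, there is a group of cardinality $\aleph_{n+1}$ which is not $B_2$ although the first $n$ functors vanish, and one of cardinality $\aleph_\omega$ for which all of them vanish. These cardinalities are optimal. The last example exists in a model of $2^{\aleph_0}=\aleph_{\omega+1}$, and this value is optimal too (Corollary \ref{sharp}).

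One may then ask whether the Cohen reals serve only to make the continuum large. Theorem \ref{large} shows that they do more.

\medskip
{\it For every uncountable $\kappa=\kappa^{<\kappa}$ there is a c.c.c.\ extension in which $2^{\aleph_0}=\kappa$ and every $B_1$-group of cardinality less than $\kappa$ is a $B_2$-group.}
\medskip

Martin's axiom for $\sigma$-centered forcing holds in that model. In contrast, $\mathrm{MA}_{\aleph_2}$ implies that some $B_1$-group of cardinality $\aleph_2$ is not $B_2$ (Theorem \ref{MA}). We have not been able to decide whether the failure of CH by itself yields a $B_1$-group which is not $B_2$, when cardinalities $\ge 2^{\aleph_0}$ are allowed.

The Main Theorem is proved by translating $\Bext^n$ into the cohomology of coherent families of functions. Similar families describe the derived limits of the Marde\v si\'c--Prasolov system. There Kamo \cite{Ka} obtained vanishing in degree one from $\aleph_2$ Cohen reals, and Bergfalk, Hru\v s\'ak and Lambie-Hanson \cite{BHL} obtained vanishing in all degrees from $\beth_\omega$ Cohen reals; see also Bannister \cite{Ba}. From \cite{BHL} we take the plan of trivializing a cocycle on a subfamily and then propagating the trivialization. The induction on the cardinals $\aleph_n$ was suggested by the cohomology of locally finite groups, see \cite{Ho}. Where \cite{SS,BHL,Ba} use partition theorems, we alter one bit of the generic at a time.

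All groups are abelian, and $\langle X\rangle_*$ is the pure subgroup generated by a subset $X$ of a torsion-free group. For forcing we refer to \cite{K}.

\section{Butler groups and balanced resolutions}

A {\it Butler group} is a torsion-free group which is the sum of finitely many subgroups of rank one. By \cite{Bu} these are exactly the pure subgroups of completely decomposable groups of finite rank. In particular, pure subgroups of Butler groups are Butler groups.

An exact sequence is {\it balanced} if it stays exact under $\Hom(S,-)$ for every subgroup $S$ of $\Q$. A {\it balanced resolution} of a torsion-free group $G$ is a balanced exact sequence $\cdots\to C_1\to C_0\to G\to0$ with all $C_i$ completely decomposable. The group $\Bext^n(G,T)$ is the $n$-th cohomology group of $\Hom(C_\bullet,T)$. For $m\geq 1$ the image $K$ of $C_m\to C_{m-1}$ is an {\it $m$-th syzygy} of $G$, and
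\[ \Bext^n(K,T)\cong\Bext^{n+m}(G,T)\qquad(n\ge1). \]
We use three known results.

\begin{theorem}[\cite{BS,F}]\label{F1}
If $G$ is a $B_2$-group, then $\Bext^n(G,-)$ vanishes for all $n\ge1$.
\end{theorem}

\begin{theorem}[\cite{F,R}]\label{F2}
If $0\to K\to C\to G\to0$ is balanced exact, $K$ and $C$ are $B_2$-groups and $G$ is a $B_1$-group, then $G$ is a $B_2$-group.
\end{theorem}

\begin{theorem}[\cite{AH,FM}; see also \cite{Bi}]\label{F3}
Each countable subset of a $B_2$-group $G$ lies in a countable pure subgroup $B$ which is decent: for every finite $F\subseteq G$ there is a Butler group $U$ with $\langle B,F\rangle_*=B+U$.
\end{theorem}

Write $d(G)\le m$ if an $m$-th syzygy of $G$ is a $B_2$-group, the $0$-th syzygy being $G$ itself. The choice of the syzygy does not matter. Indeed, by Schanuel's lemma any two become isomorphic after adding completely decomposable summands, and by Theorems \ref{F1} and \ref{F2} removing such a summand from a $B_2$-group leaves a $B_2$-group.

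There is a canonical first syzygy. Let $C(G)$ be the external direct sum $\bigoplus_{g\in G}\langle g\rangle_*$, let $\pi:C(G)\to G$ be the sum map, and put $K(G)=\ker\pi$. For $u\subseteq G$ let $C_u$ be the sum of the summands indexed by $u$.

\begin{lemma}\label{chain}
\begin{enumerate}
\item If $G'$ is pure in $G$, then $K(G')$ is balanced in $K(G)$, and the quotient is isomorphic to the kernel $L$ of $C_{G\setminus G'}\to G/G'$. If $G'$ is balanced in $G$, then $L$ is a first syzygy of $G/G'$.
\item Let $G$ be the union of a continuous chain of pure subgroups $G_\nu$ with $G_0=0$. If each $G_\nu$ is balanced in $G_{\nu+1}$ and $d(G_{\nu+1}/G_\nu)\le m$, then $d(G)\le m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Projection onto $C_{G\setminus G'}$ maps $K(G)$ into $L$ with kernel $K(G')$. Let $S\subseteq\Q$ and $\varphi:S\to L$. Then $\pi\varphi:S\to G'$ lifts to some $\psi:S\to C(G')$, and $\varphi-\psi:S\to K(G)$ lifts $\varphi$. Hence $K(G)\to L$ is a balanced epimorphism. If $G'$ is balanced, any map $S\to G/G'$ lifts to $G$, then to $C(G)$, and so by projection to $C_{G\setminus G'}$.

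(2) For $m=0$, insert between $G_\nu$ and $G_{\nu+1}$ the preimage of a $B_2$-chain of the factor. Each Butler subgroup of the factor is the image of a Butler subgroup of $G_{\nu+1}$, since rank one subgroups lift. Thus we obtain a $B_2$-chain for $G$. For $m>0$, part (1) allows us to apply the case $m-1$ to the chain of the groups $K(G_\nu)$.
\end{proof}

The next proposition is a variant of the results of Fuchs and Rangaswamy quoted in the introduction. We include a proof because we need the exact bounds.

\begin{proposition}\label{zfc}
Let $G$ be torsion-free and $n\ge1$.
\begin{enumerate}
\item If $|G|\le\aleph_n$, then $d(G)\le n$.
\item If $2^{\aleph_0}\le\aleph_n$, then $d(G)\le n+1$.
\item If $d(G)\le n$, then $\Bext^i(G,-)$ vanishes for $i>n$. If it also vanishes for $1\le i\le n$, then $G$ is a $B_2$-group.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Filter $G$ by pure subgroups $G_\nu$ of cardinality at most $\aleph_{n-1}$. The groups $L_\nu=K(G_{\nu+1})/K(G_\nu)$ have cardinality at most $\aleph_{n-1}$ and are pure in completely decomposable groups. If $n=1$, each is the union of an increasing sequence of pure Butler subgroups, so $d(L_\nu)\le0$. If $n>1$, then $d(L_\nu)\le n-1$ by induction. Lemma \ref{chain} gives $d(K(G))\le n-1$.

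(2) This time choose the filtration with factors of rank one. Then $L_\nu$ is the kernel of a map from a direct sum of rank one groups to $\Q$ which is injective on each summand. There are at most $2^{\aleph_0}$ images of summands; select one summand for each. Replace every other summand $S$ by $\{s-\iota s:s\in S\}$, where $\iota$ is the induced isomorphism onto the selected summand with the same image. The new summands lie in $L_\nu$. So $L_\nu$ is the direct sum of a completely decomposable group and a group of cardinality at most $\aleph_n$. By (1) and Lemma \ref{chain}, $d(K(G))\le n$.

(3) The first assertion is Theorem \ref{F1} for the $n$-th syzygy. Under the additional hypothesis the syzygies of order $n-1,\dots,0$ are $B_1$-groups, and Theorem \ref{F2} shows in turn that they are $B_2$-groups.
\end{proof}

\section{The forcing}

Let $V$ be a model of ZFC and $\kappa$ an uncountable cardinal. We force with the finite partial functions from $\kappa\times\omega$ to $2$. This forcing is c.c.c.\ and so preserves cardinals. Let $\eta:\kappa\times\omega\to2$ be generic and put
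\[ A_\alpha=\{k<\omega:\eta(\alpha,k)=1\}\qquad(\alpha<\kappa). \]
By genericity, $A_\alpha\setminus\bigcup_{\beta\in w}A_\beta$ is infinite whenever $w$ is finite and $\alpha\notin w$.

Let $\eta^{\beta,k}$ be the function which has value $1$ at $(\beta,k)$ and agrees with $\eta$ elsewhere. It is again generic over $V$ and generates the same extension. Thus every name $\dot a$ has interpretations $\dot a[\eta^{\beta,k}]$, and the family of these belongs to $V[\eta]$.

\begin{lemma}\label{flip}
Let $\dot a$ be a name which is forced to denote an element of $V$.
\begin{enumerate}
\item For every $\beta$ we have $\dot a[\eta^{\beta,k}]=\dot a[\eta]$ for all but finitely many $k$.
\item In $V$ one can assign to $\dot a$ a countable set $S(\dot a)\subseteq\kappa$ such that $\dot a[\eta^{\beta,k}]=\dot a[\eta]$ for all $\beta\notin S(\dot a)$ and all $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
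Choose in $V$ a maximal antichain of conditions deciding $\dot a$, and let $S(\dot a)$ be the set of first coordinates occurring in their domains. Some member $q$ of the antichain is contained in $\eta$. It is also contained in $\eta^{\beta,k}$ whenever $(\beta,k)\notin\dom q$.
\end{proof}

\section{The group $H$ and its $\Bext$ groups}

Fix distinct primes $p_k$ $(k<\omega)$. The following construction is that of \cite{SS}.

\begin{definition}
Let $\cA=\langle A_\alpha:\alpha<\lambda\rangle$ be any family of subsets of $\omega$. In the rational vector space with basis $\{x_k:k<\omega\}\cup\{y_\alpha:\alpha<\lambda\}$, let $H(\cA)$ be the subgroup generated by this basis and the elements
\[ p_k^{-1}(y_\alpha-x_k)\qquad(\alpha<\lambda,\ k\in A_\alpha). \]
If $\cA$ consists of the first $\lambda$ Cohen reals, we write $H_\lambda$ for $H(\cA)$.
\end{definition}

\begin{mtheorem}\label{main}
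In $V[\eta]$ let $\lambda\le\kappa$ be an uncountable cardinal. Then $H_\lambda$ is a torsion-free group of cardinality $\lambda$ which is not a $B_2$-group, and for every $n\ge1$,
\[ \Bext^n(H_\lambda,T)=0\text{ for all torsion groups }T\iff\lambda\ne\aleph_n. \]
In particular, all the functors $\Bext^n(H_\lambda,-)$, $n\ge 1$, vanish if $\lambda\ge\aleph_\omega$.
\end{mtheorem}

This section proves the following part. The rest is in Section 5.

\begin{theorem}\label{vanish}
If $n\ge1$ and $\aleph_n<\lambda\le\kappa$, then $\Bext^n(H_\lambda,-)$ vanishes in $V[\eta]$.
\end{theorem}

We begin with algebra which applies to any $\cA$. Take a set of new indices $J=\{*\}\cup\{j_k:k<\omega\}$ and put $A_*=\emptyset$ and $A_{j_k}=\{k\}$. For $\gamma\le\lambda$ let $I_\gamma=J\cup\gamma$, and order $I=I_\lambda$ linearly so that $J$ precedes the ordinals. For finite $u\subseteq I$ put
\[ A_u=\bigcap_{i\in u}A_i,\qquad R_u=\langle 1,\ p_k^{-1}:k\in A_u\rangle\subseteq\Q, \]
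where the empty intersection is $\omega$. Writing $R_i$ for $R_{\{i\}}$, we have $R_u=\bigcap_{i\in u}R_i$ for nonempty $u$. If $u=\{i_0<\dots<i_m\}$, let $u^l=u\setminus\{i_l\}$.

For $m\ge1$ let $P_m=\bigoplus_{u\in[I]^m}R_u\epsilon_u$. Define $\partial(r\epsilon_u)=\sum_l(-1)^lr\epsilon_{u^l}$ for $m\ge2$, and let $\partial:P_1\to\Q$ be the sum of the coordinates.

\begin{lemma}\label{resolution}
The assignments $x_k\mapsto\epsilon_{j_k}-\epsilon_*$ and $y_\alpha\mapsto\epsilon_\alpha-\epsilon_*$ identify $H(\cA)$ with the kernel of $P_1\to\Q$, and
\[ \cdots\to P_4\to P_3\to P_2\to H(\cA)\to0 \]
is a balanced resolution.
\end{lemma}

\begin{proof}
For arbitrary subgroups $S_i\subseteq\Q$ and $S_u=\bigcap_{i\in u}S_i$, consider the analogous complex
\[ \cdots\to\bigoplus_{u\in[I]^2}S_u\to\bigoplus_{i\in I}S_i\to\sum_{i\in I}S_i\to0. \]
We claim that it is exact. We may assume that $I$ is finite and localize at a prime $p$. The $\Z_{(p)}$-submodules of $\Q$ form a chain, so some $S_i$ contains all the others. Then $S_{u\cup\{i\}}=S_u$ for all nonempty $u$, and the cone with vertex $i$ is a contracting homotopy.

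Taking $S_i=R_i$, we see that the kernel of $P_1\to\Q$ is $\partial P_2$. This group is generated by the differences $\epsilon_i-\epsilon_{i'}$ and the elements $p_k^{-1}(\epsilon_i-\epsilon_{i'})$ with $k\in A_i\cap A_{i'}$. In the second kind of generator it is enough to take $i'=j_k$, so $\partial P_2$ is the image of $H(\cA)$. Finally, for $0\ne S\subseteq\Q$, the choice $S_i=\{r\in\Q:rS\subseteq R_i\}$ gives the complex $\Hom(S,P_\bullet)$. Hence the resolution is balanced.
\end{proof}

\begin{definition}
Let $W=\langle W_k:k<\omega\rangle$ be a sequence of groups and $\gamma\le\lambda$. The cochain complex $D(\gamma,W)$ is given by
\[ D^m(\gamma,W)=\prod_{u\in[I_\gamma]^m}\ \bigoplus_{k\in A_u}W_k\quad(m\ge0),\qquad (dc)(u)=\sum_l(-1)^lc(u^l)\rest A_u. \]
Here each $c(u)$ is regarded as an element of $\bigoplus_{k<\omega}W_k$, and $\rest A$ replaces the coordinates outside $A$ by zero. Cohomology is denoted by $\cH^m$.
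\end{definition}

\begin{lemma}\label{translate}
If $T$ is a torsion group and $W_k=T/p_kT$, then
\[ \Bext^n(H(\cA),T)\cong\cH^{n+1}(D(\lambda,W))\qquad(n\ge1). \]
\end{lemma}

\begin{proof}
A homomorphism $R_u\to T$ is the same as an element $t\in T$ together with elements $t_k$ $(k\in A_u)$ satisfying $p_kt_k=t$. This gives exact sequences
\[ 0\to\prod_{k\in A_u}T[p_k]\to\Hom(R_u,T)\to T\to\bigoplus_{k\in A_u}T/p_kT\to0. \]
The last map is well defined and onto by the primary decomposition of $T$. These sequences commute with restriction. Taking products over $u\in[I]^m$ for $m\ge1$, we obtain an exact sequence of complexes
\[ 0\to E\to\Hom(P_\bullet,T)\to Y\to D(\lambda,W)\to0. \]
Here $Y$ is the cochain complex of the full simplex on $I$ with coefficients in $T$. The complex $E$ is the product over $k$ of the cochain complexes of the full simplices on $\{i:k\in A_i\}$ with coefficients in $T[p_k]$. Since we grade by the number of vertices, both are exact in degrees $\ge2$. With $Y'$ the kernel of $Y\to D(\lambda,W)$, it follows that
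\[ \cH^{n+2}(\Hom(P_\bullet,T))\cong\cH^{n+2}(Y')\cong\cH^{n+1}(D(\lambda,W)). \]
By Lemma \ref{resolution} the left-hand side is $\Bext^n(H(\cA),T)$.
\end{proof}

We now return to the Cohen reals. Fix a sequence of groups $W\in V$ and write $D(\gamma)$ for $D(\gamma,W)$ as computed in $V[\eta]$. Each single value of a cochain lies in $\bigoplus_kW_k$ and hence in $V$.

\begin{lemma}\label{start}
Let $m\ge1$ and $\omega_m\le\gamma\le\kappa$. The restriction of any cocycle $c\in D^m(\gamma)$ to $D^m(\omega_{m-1})$ is a coboundary.
\end{lemma}

\begin{proof}
Put $X=I_{\omega_{m-1}}$. Choose a name $\dot c$ for $c$ which every condition forces to be a cocycle in $D^m(\gamma)$. The union of the sets $S(\dot c(u))$ for $u\in[X]^m$ has cardinality at most $\aleph_{m-1}$. Pick $\beta$ outside it with $\omega_{m-1}\le\beta<\omega_m$, and let $c^k=\dot c[\eta^{\beta,k}]$. Then $c^k$ is a cocycle for the family in which $A_\beta$ has been replaced by $A_\beta\cup\{k\}$. Moreover $c^k(u)=c(u)$ for all $u\in[X]^m$ and all $k$.

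For $v\in[X]^{m-1}$ define $b(v)$ coordinatewise by
\[ b(v)_k=(-1)^{m-1}c^k(v\cup\{\beta\})_k. \]
This is zero for $k\notin A_v$. By Lemma \ref{flip}(1) we have $c^k(v\cup\{\beta\})=c(v\cup\{\beta\})$ for almost all $k$, so $b(v)$ has finite support. Therefore $b\in D^{m-1}(\omega_{m-1})$.

Let $u\in[X]^m$ and $k\in A_u$. In the modified family, $k$ lies in every set indexed by $u\cup\{\beta\}$. So the $k$-th coordinate of the cocycle identity for $c^k$ at $u\cup\{\beta\}$ reads
\[ \sum_{l<m}(-1)^lc^k(u^l\cup\{\beta\})_k+(-1)^mc(u)_k=0. \]
This says that $(db)(u)_k=c(u)_k$.
\end{proof}

\begin{lemma}\label{acyclic}
If $m\ge0$ and $\gamma$ is an ordinal with $\omega_m\le\gamma\le\kappa$, then $\cH^m(D(\gamma))=0$.
\end{lemma}

\begin{proof}
We use induction on $m$. A cocycle of degree $0$ is zero because the sets $A_{j_k}$ cover $\omega$. Let $m\ge1$ and let $c\in D^m(\gamma)$ be a cocycle. By recursion on $\delta\in[\omega_{m-1},\gamma]$ we define $b$ on $[I_\delta]^{m-1}$, never changing earlier values, so that $db=c$ on $[I_\delta]^m$. Lemma \ref{start} starts the recursion, and at limits we take unions.

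To pass from $\delta$ to $\delta+1$, define $e\in D^{m-1}(\delta)$ by
\[ e(v)=c(v\cup\{\delta\})+(-1)^mb(v)\rest A_\delta. \]
For $u\in[I_\delta]^m$ the equation $(db)(u)=c(u)$ gives $(de)(u)=(dc)(u\cup\{\delta\})=0$. Since $\delta\ge\omega_{m-1}$, the induction hypothesis applies to $e$. If $m=1$, it says that $e=0$, which is the required equation at $\{\delta\}$. If $m>1$, write $e=da$ and put $b(w\cup\{\delta\})=a(w)\rest A_\delta$ for $w\in[I_\delta]^{m-2}$. Then for $v\in[I_\delta]^{m-1}$,
\[ (db)(v\cup\{\delta\})=e(v)+(-1)^{m-1}b(v)\rest A_\delta=c(v\cup\{\delta\}).\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{vanish}]
Let $T\in V[\eta]$ be a torsion group and $\mu=|T|$. Each vector space $T/p_kT$ is isomorphic to a direct summand of $W_k=(\Z/p_k\Z)^{(\mu)}$, and this sequence $W$ lies in $V$. The complex of Lemma \ref{translate} is thus a direct summand of $D(\lambda,W)$. Now apply Lemma \ref{acyclic} with $m=n+1$.
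\end{proof}

\section{Why $H$ is not a $B_2$-group}

For regular $\kappa\ge\aleph_4$ this is shown in \cite{SS}. We need a criterion which covers all uncountable cardinals, and other families as well.

\begin{lemma}\label{notB2}
If $H(\cA)$ is a $B_2$-group, then there is a countable $Y\subseteq\lambda$ such that every $A_\alpha$ is covered, up to a finite set, by finitely many $A_\beta$ with $\beta\in Y$.
\end{lemma}

\begin{proof}
Regard $H(\cA)$ as the kernel of $P_1\to\Q$. By Theorem \ref{F3} there is a countable decent subgroup $B$ containing all the $x_k$. Choose a countable $Y$ such that $B$ is supported on $J\cup Y$. Let $\alpha\notin Y$ and write $\langle B,y_\alpha\rangle_*=B+U$ with $U$ of finite rank. Then $U$ is supported on $w\cup\{\alpha\}$ for some finite $w\subseteq J\cup Y$.

If $k\in A_\alpha$, then $p_k^{-1}(y_\alpha-x_k)\in B+U$, so some element of $U$ has $\alpha$-th coordinate $p_k^{-1}$. Its coordinates add up to zero, whence $p_k^{-1}\in\sum_{i\in w}R_i$. This proves $A_\alpha\subseteq\bigcup_{i\in w}A_i$.
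\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main}]
No Cohen real is almost covered by finitely many of the others, so $H_\lambda$ is not a $B_2$-group by Lemma \ref{notB2}. If $\lambda>\aleph_n$, then $\Bext^n(H_\lambda,-)$ vanishes by Theorem \ref{vanish}. If $\lambda<\aleph_n$, it vanishes by Proposition \ref{zfc}(1) and (3). Let $\lambda=\aleph_n$. Then $\Bext^i(H_\lambda,-)$ vanishes for $1\le i<n$. If it vanished for $i=n$ too, Proposition \ref{zfc} would make $H_\lambda$ a $B_2$-group.
\end{proof}

\begin{corollary}\label{sharp}
\begin{enumerate}
\item For each $n\ge1$ it is consistent that a torsion-free group of cardinality $\aleph_{n+1}=2^{\aleph_0}$ is not $B_2$ although $\Bext^1,\dots,\Bext^n$ vanish on it. No group of smaller cardinality has these properties.
\item It is consistent with $2^{\aleph_0}=\aleph_{\omega+1}$ that a torsion-free group of cardinality $\aleph_\omega$ is not $B_2$ although all $\Bext^n$, $n\ge1$, vanish on it. In ZFC, any such group has cardinality at least $\aleph_\omega$, and its existence implies $2^{\aleph_0}\ge\aleph_{\omega+1}$.
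\end{enumerate}
\end{corollary}

\begin{proof}
Add $\aleph_{n+1}$, respectively $\aleph_\omega$, Cohen reals to a model of GCH. The lower bounds follow from Proposition \ref{zfc} and the fact that $2^{\aleph_0}\ne\aleph_\omega$.
\end{proof}

The examples can be made to resemble $B_2$-groups still more closely.

\begin{corollary}
Let $\kappa\ge\aleph_\omega$ and $m\ge1$. In $V[\eta]$ some completely decomposable group has a balanced subgroup $G$ such that all $\Bext^n(G,-)$, $n\ge1$, vanish and every subset of $G$ of cardinality at most $\aleph_m$ lies in a balanced $B_2$-subgroup, but $G$ is not a $B_2$-group.
\end{corollary}

\begin{proof}
Let $G=K^m(H_{\aleph_\omega})$, where $K^m$ is the $m$-th iterate of $K$. The vanishing follows by dimension shifting, and $G$ is not $B_2$ by Proposition \ref{zfc}(3). A subset of cardinality at most $\aleph_m$ lies in $K^m(G')$ for some pure $G'\subseteq H_{\aleph_\omega}$ with $|G'|\le\aleph_m$. This subgroup is balanced by Lemma \ref{chain}(1) and is $B_2$ by Proposition \ref{zfc}(1).
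\end{proof}

\section{Why a large continuum is not enough}

Let $T_0=\bigoplus_{n\ge2}\Z/n\Z$.

\begin{theorem}\label{large}
Let $\kappa=\kappa^{<\kappa}$ be uncountable. There is a c.c.c.\ extension in which $2^{\aleph_0}=\kappa$, Martin's axiom holds for $\sigma$-centered forcing, and every torsion-free group $G$ with $|G|<\kappa$ and $\Bext^1(G,T_0)=0$ is a $B_2$-group.
\end{theorem}

We shall add a generic balanced extension of $T_0$ by $G$ and show that it can split later on only if $G$ was a $B_2$-group to begin with. The model for this is the theorem of Bergfalk, Lambie-Hanson and \v Saroch \cite{BLS} that Cohen forcing makes a given nonfree group non-Whitehead. For related forcings which add nontrivial coherent families, see \cite{BM}.

\begin{definition}
A forcing $\RR$ is {\rm finitely coded} if one can assign to each $r\in\RR$ a finite function $\sigma(r)$ with values in $\omega$ so that $r_1,\dots,r_l$ have a common extension whenever $\sigma(r_1)\cup\dots\cup\sigma(r_l)$ is a function.
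\end{definition}

Such a forcing is c.c.c.\ by the $\Delta$-system lemma. Every $\sigma$-centered forcing is finitely coded, by functions with domain $\{0\}$.

\begin{lemma}\label{iterate}
A finite support iteration of finitely coded forcings is finitely coded.
\end{lemma}

\begin{proof}
Let $\dot\sigma_\xi$ name a coding of the $\xi$-th iterand by functions whose domains consist of ordinals. Call $r$ determined if $r\rest\xi$ decides $\dot\sigma_\xi(r(\xi))$ for each $\xi$ in its support. By induction on the length of the iteration, such conditions are dense. Code a determined $r$ by the function which sends $(\xi,\alpha)$ to the value at $\alpha$ of the code decided for $r(\xi)$. If finitely many determined conditions have compatible codes, a common extension is constructed by recursion on $\xi$ in the union of their supports. Give every other condition the code of a determined extension.
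\end{proof}

Let $G$ be torsion-free, $C=C(G)$ and $K=K(G)$. Denote by $e_g\in C$ the element $g$ of the summand indexed by $g$. For finite $u\subseteq G$, the group $G_u=\pi C_u$ is a Butler group.

\begin{definition}
The conditions of $\PP_G$ are the pairs $(u,h)$, where $u\subseteq G$ is finite and $h:C_u\to T_0$ is a homomorphism with finite image. The pair $(u',h')$ extends $(u,h)$ if $u\subseteq u'$ and $h'$ agrees with $h$ on $K\cap C_u$.
\end{definition}

A rank one group has only countably many homomorphisms to $T_0$ with finite image. Numbering them, we code $(u,h)$ by a function $u\to\omega$. If finitely many codes are compatible, the homomorphisms have a common extension. So $\PP_G$ is finitely coded. Any $g$ can be added to $u$, and therefore a generic filter determines a homomorphism $\mathbf h:K\to T_0$.

\begin{proposition}\label{key}
Let $\dot\RR$ be a $\PP_G$-name for a finitely coded forcing. If some condition of $\PP_G*\dot\RR$ forces that $\mathbf h$ extends to a homomorphism $C\to T_0$, then $G$ is a $B_2$-group in the ground model.
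\end{proposition}

\begin{proof}
Let $s^*$ force that $\dot f$ is such an extension. Let $\dot\sigma$ name a coding of $\dot\RR$ by functions whose domains lie in a ground model set disjoint from $G$. Call a condition $s=(u_s,h_s,\dot r_s)$ {\it good} if it extends $s^*$ and $(u_s,h_s)$ decides $\dot\sigma(\dot r_s)$. Let $\sigma(s)$ be the union of the decided code and the code of $(u_s,h_s)$.

A nonempty finite set $P$ of good conditions is {\it coherent} if $\sigma(P)=\bigcup_{s\in P}\sigma(s)$ is a function. Put $u(P)=\bigcup_{s\in P}u_s$. Let $L(P)\subseteq C_{u(P)}$ be generated by those $e_g$ for which some $s\in P$ has $g\in u_s$ and decides $\dot f(e_g)$.

\begin{fact}\label{divide}
Let $P$ be coherent, $z\in L(P)$, $y\in G$ and $n\ge1$. If $ny=\pi z$, then $y\in G_{u(P)}$.
\end{fact}

\begin{proof}
Put $v=u(P)$ and suppose that $y\notin G_v$. Then $n\ge2$, and $\pi z\notin nG_v$ because $G$ is torsion-free. Hence there is a homomorphism $\chi$ from $G_v$ to the summand $\Z/n\Z$ of $T_0$ with $\chi(\pi z)\ne0$.

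The maps $h_s$ $(s\in P)$ combine to a map $h:C_v\to T_0$. For $i=0,1$ let $q_i\in\PP_G$ have first component $v\cup\{y\}$, and let its homomorphism be $h+i\chi\pi$ on $C_v$ and zero on the summand indexed by $y$. Since $\chi\pi$ is zero on $K\cap C_v$, each $q_i$ extends every $(u_s,h_s)$. It therefore forces that the $\dot r_s$ have compatible codes. So $q_i$ and the members of $P$ have a common extension in $\PP_G*\dot\RR$.

As $z\in L(P)$, there is a single $t\in T_0$ such that all common extensions of $P$ force $\dot f(z)=t$. Also $z-ne_y\in K$. Thus the extension just found forces
\[ h(z)+i\chi(\pi z)=\mathbf h(z-ne_y)=t-n\dot f(e_y). \]
It follows that $h(z)+i\chi(\pi z)\in t+nT_0$ for both values of $i$. Subtracting, we get $\chi(\pi z)\in nT_0\cap\Z/n\Z=0$, a contradiction.
\end{proof}

Fix a large regular $\theta$, and let $\mathsf H_\theta$ be the collection of sets of hereditary cardinality less than $\theta$. Consider elementary submodels of $\mathsf H_\theta$ of cardinality less than $\theta$ which contain, as elements, $G$, $C$, $\pi$, the set of coherent $P$ and the maps $\sigma$, $u$, $L$ on it. A finite, possibly empty, sequence $\bar N=(N_1,\dots,N_m)$ of such models is {\it admissible} if $N_i\in N_j$ for $i<j$. Each $G\cap N_i$ is pure in $G$. For $j\le m$ put $X_j=\sum_{i\le j}(G\cap N_i)$, so that $X_0=0$.

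\begin{fact}\label{decent}
If $\bar N$ is admissible and $F\subseteq G$ is finite, then $\langle X_m,F\rangle_*=X_m+U$ for some Butler group $U$.
\end{fact}

\begin{proof}
Choose a good $s$ with $F\subseteq u_s$ which decides $\dot f(e_g)$ for all $g\in F$. We show that every $x\in\langle X_m,F\rangle_*$ lies in $X_m+G_{u_s}$. Then the pure subgroup $U=G_{u_s}\cap\langle X_m,F\rangle_*$ of $G_{u_s}$ is as required.

Fix $n\ge1$ with $nx\in X_m+\langle F\rangle$. By downward induction on $j\le m$ we find a coherent $P$ and elements $z\in L(P)$ and $y\in x+X_m$ such that
\[ u(P)\subseteq u_s\cup N_1\cup\dots\cup N_m\qquad\text{and}\qquad ny-\pi z\in X_j. \]
For $j=m$ take $P=\{s\}$, $y=x$ and a suitable combination $z$ of the $e_g$ with $g\in F$.

Suppose that $P,z,y$ work for some $j\ge1$. Choose $b\in G\cap N_j$ with $ny-\pi z-b\in X_{j-1}$. The objects $b$, $X_{j-1}$ and $\tau=\sigma(P)\cap N_j$ are elements of $N_j$. By elementarity there are $P',z',y'\in N_j$ such that $P'$ is coherent, $y'\in G$, and
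\[ \tau\subseteq\sigma(P'),\qquad z'\in L(P'),\qquad ny'-\pi z'-b\in X_{j-1}. \]
The finite sets $\dom\sigma(P')$ and $u(P')$ are contained in $N_j$. Hence $\sigma(P)$ and $\sigma(P')$ both agree with $\tau$ on their common domain, and $P\cup P'$ is coherent. Now $P\cup P'$, $z-z'$ and $y-y'$ work for $j-1$.

At $j=0$, Fact \ref{divide} gives $y\in G_{u(P)}\subseteq G_{u_s}+X_m$. So $x\in G_{u_s}+X_m$.
\end{proof}

{\it (Continuation of the proof of Proposition \ref{key})} We assemble a $B_2$-chain by the method of Davies trees, see \cite{So}. For pure subgroups $X\subseteq X'$ of $G$, write $X\preceq X'$ if they are joined by a continuous well-ordered chain of pure subgroups in which each successor step adds a Butler group. Let $G(\bar N)=\langle X_m\rangle_*$. We claim:

\smallskip
{\it If $\bar N$ is admissible and $S\subseteq\mathsf H_\theta$ is infinite with $|S|<\theta$, then there is $M\supseteq S$ such that $|M|=|S|$, the sequence $(\bar N,M)$ is admissible, and $G(\bar N)\preceq G(\bar N,M)$.}
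\smallskip

The proof is by induction on $\mu=|S|$. If $\mu=\aleph_0$, take any countable $M\supseteq S$ with $(\bar N,M)$ admissible, and apply Fact \ref{decent} to an increasing sequence of finite sets with union $G\cap M$.

Let $\mu>\aleph_0$ and $S=\{a_\xi:\xi<\mu\}$. We build a continuous increasing chain $\langle M_\xi:\xi\le\mu\rangle$ with $|M_\xi|\le|\xi|+\aleph_0$ and each $(\bar N,M_\xi)$ admissible. The countable case provides $M_0$ with $G(\bar N)\preceq G(\bar N,M_0)$. The induction hypothesis, applied to $(\bar N,M_\xi)$ and the set $M_\xi\cup\{a_\xi\}$, provides $M_{\xi+1}$ with
\[ G(\bar N,M_\xi)\preceq G(\bar N,M_\xi,M_{\xi+1})=G(\bar N,M_{\xi+1}). \]
Concatenating these chains shows that $M=M_\mu$ works.

Applying the claim to the empty sequence and an infinite $S\supseteq G$, we get $0\preceq G$.
\end{proof}

The sequence $0\to K\to C\to G\to0$ remains balanced exact in every extension of the universe. So $\mathbf h$ extends to $C$ in any model containing it in which $\Bext^1(G,T_0)=0$. A $B_2$-chain also remains a $B_2$-chain. Taking $\dot\RR$ trivial, we see that every $B_1$-group which is not $B_2$ loses the $B_1$ property in some c.c.c.\ extension.

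\begin{corollary}
A torsion-free group $G$ is a $B_2$-group if and only if $\Bext^1(G,T_0)=0$ holds in every c.c.c.\ extension. \qed
\end{corollary}

\begin{proof}[Proof of Theorem \ref{large}]
Form a finite support iteration of length $\kappa$ whose iterands are $\sigma$-centered forcings of size less than $\kappa$ and forcings $\PP_G$ with $|G|<\kappa$. Note that $|\PP_G|\le|G|+\aleph_0$. By the c.c.c., each structure of the final model whose underlying set is an ordinal below $\kappa$ appears at an intermediate stage. Since $\kappa^{<\kappa}=\kappa$, the usual bookkeeping \cite[Chapter VIII]{K} arranges that every such torsion-free group, and every such forcing together with a partition into countably many centered sets, is treated at some stage. This gives $2^{\aleph_0}=\kappa$ and Martin's axiom for $\sigma$-centered forcing.

Suppose that $|G|<\kappa$ and $\Bext^1(G,T_0)=0$ in the final model. We may assume that $\PP_G$ was the iterand over some intermediate model $V_\xi$. By Lemma \ref{iterate}, the final model is an extension of $V_\xi$ by $\PP_G*\dot\RR$ with $\dot\RR$ finitely coded, and in it $\mathbf h$ extends to $C$. By Proposition \ref{key}, $G$ is a $B_2$-group in $V_\xi$ and hence in the final model.
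\end{proof}

\section{Martin's axiom}

The restriction to $\sigma$-centered forcing in Theorem \ref{large} cannot be dropped when $\kappa>\aleph_2$. The proof combines Lemma \ref{translate} with Kunen's argument for filling gaps, see \cite[\S4]{Bau}. We write $\subseteq^*$ and $=^*$ for inclusion and equality up to a finite set, and identify functions with their graphs.

\begin{theorem}\label{MA}
$\mathrm{MA}_{\aleph_2}$ implies that there is a $B_1$-group of cardinality $\aleph_2$ which is not a $B_2$-group.
\end{theorem}

\begin{proof}
Under $\mathrm{MA}_{\aleph_2}$ there is a family $\cA=\langle A_\alpha:\alpha<\omega_2\rangle$ which is strictly increasing modulo finite sets. By Lemma \ref{notB2}, $H(\cA)$ is not a $B_2$-group. By Lemma \ref{translate} it remains to show, for any $W$, that every cocycle $c\in D^2(\omega_2,W)$ is a coboundary.

For $i\in I$ define a function $f_i$ on $A_i$ by $f_i(k)=c(\{j_k,i\})_k$, read as $0$ if $i=j_k$. The cocycle identity gives
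\[ c(\{i,i'\})_k=f_{i'}(k)-f_i(k)\qquad(i<i',\ k\in A_i\cap A_{i'}). \]
In particular $f_\alpha\subseteq^*f_\beta$ for $\alpha<\beta<\omega_2$. It suffices to find $f\in\prod_kW_k$ with $f_\alpha\subseteq^*f$ for all $\alpha$. For then $b(\{i\})=f_i-f\rest A_i$ has finite support and $db=c$.

There is a countable set $S\subseteq\bigcup_\alpha f_\alpha$ with $f_\alpha\subseteq^*S$ for all $\alpha$. Otherwise we could choose $\alpha_\nu$ $(\nu<\omega_1)$ with each $f_{\alpha_\nu}\setminus\bigcup_{\xi<\nu}f_{\alpha_\xi}$ infinite. For $\gamma$ above all the $\alpha_\nu$, these disjoint sets would all meet the countable set $f_\gamma$, which is impossible.

Consider the functions $r\subseteq S$ such that $r=^*f_\alpha$ for some $\alpha$, ordered by extension. For each $\beta$, the $r$ with $f_\beta\subseteq^*r$ are dense. Given $\aleph_1$ conditions, there is one $\gamma$ such that each of them satisfies $r\rest[l,\omega)\subseteq f_\gamma$ for some $l$. Two of them have the same $l$ and the same $r\rest l$, and their union is a condition. So this forcing is c.c.c. The union of a filter meeting the $\aleph_2$ dense sets, extended by zero, is the required $f$.
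\end{proof}

\end{document}
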